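\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\TT{\mathbb T^2}
\def\DD{\mathbb D}
\def\AA{\mathcal A}
\def\RR{\mathcal R}
\def\LL{\mathcal L}
\def\GG{\mathcal G}
\def\PP{\mathcal P}
\def\de{\partial}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[No Grashof bound for critical SQG]{The Grashof number does not bound the dimension of the critical SQG attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B41, 76E09}
\keywords{Surface quasi-geostrophic equation, global attractor, degrees of freedom, unstable eigenvalues.}

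\begin{document}

\begin{abstract}
The global attractor of the forced critical SQG equation on $\TT$ is known to be finite dimensional. For the 2D Navier--Stokes equations, the corresponding dimension is bounded by a power of the Grashof number. We prove that for critical SQG it is not bounded by any function of the Grashof number, even for time-independent forces that are trigonometric polynomials. On $\R^2$, we construct a single smooth force with a steady state that has infinitely many unstable eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the number of degrees of freedom of the critical surface quasi-geostrophic equation
\begin{equation}\tag{SQG}\label{SQG}
\de_t\theta+u\cdot\nabla\theta+\kappa\Lambda\theta=f,\qquad u=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta .
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $\kappa\in(0,1]$, and $f$ does not depend on time. Functions on $\TT=\R^2/\mathbb Z^2$ are taken with zero mean.

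Let $f\in L^\infty\cap H^1$. Constantin, Tarfulea and Vicol \cite{CTV} constructed a compact invariant attractor $\AA\subset H^1(\TT)$ and bounded its dimension in terms of $\kappa$ and $\|f\|_{L^\infty\cap H^1}$. Constantin, Coti Zelati and Vicol \cite{CCZV} proved that $\AA$ attracts bounded subsets of $H^1$ uniformly. The usual dimensionless measure of the forcing is the Grashof number
$$
G=\kappa^{-2}\|f\|_{L^2}.
$$
We show that it gives no control on the dimension of $\AA$.

\begin{theorem}\label{thm:torus}
There is an absolute constant $G_*$ such that, for every $\kappa$ and every integer $N$, some trigonometric polynomial $f$ on $\TT$ has the following properties:
\begin{enumerate}
\item $\|f\|_{L^2}\le G_*\kappa^2$.
\item \eqref{SQG} has a steady state $\bar\theta$ with $\|\nabla\bar\theta\|_{L^2}+\|\RR^\perp\bar\theta\|_{L^\infty}\le G_*\kappa$ and at least $N$ distinct unstable eigenvalues.
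\item $\AA$ contains a Lipschitz manifold of dimension at least $N$. In particular, its Hausdorff and fractal dimensions are at least $N$.
\end{enumerate}
\end{theorem}

On the plane, finite dimensionality itself is lost.

\begin{theorem}\label{thm:plane}
There is a force $f\in\dot H^{-1/2}(\R^2)\cap\bigcap_{k}H^k(\R^2)$ for which \eqref{SQG} has a steady state $\Theta\in\bigcap_{\sigma\ge1/2}\dot H^\sigma(\R^2)$ with infinitely many unstable eigenvalues on $L^2(\R^2)$. The trajectories converging to $\Theta$ as $t\to-\infty$ fill a subset of $\Theta+H^2$ of infinite Hausdorff dimension.
\end{theorem}

For the periodic 2D Navier--Stokes equations, Constantin, Foias and Temam \cite{CFT} proved that the dimension is at most $CG^{2/3}(1+\log G)^{1/3}$. Lower bounds are obtained by counting unstable modes of steady states \cite{BV}, and the exponent $2/3$ is attained \cite{Liu}. For critical SQG, Cheskidov and Dai \cite{CD} constructed an attractor for vanishing viscosity weak solutions. Coti Zelati and Kalita \cite{CZK} identified it with $\AA$, which settled the question left open in \cite{CCZV}. Finite dimensionality on bounded domains is proved in \cite{AL}. Theorem~\ref{thm:torus} shows that this theory cannot be completed by an analogue of the estimate of \cite{CFT}.

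The first difficulty is that $G$ is invariant under the scaling of \eqref{SQG}. An unstable cell costs the same amount of $G^2$ whatever its size, so juxtaposing cells cannot prove the theorem. The second is that a flow which is small in scale-invariant norms is stable. All but boundedly many of the eigenvalues must therefore come from weak flows, each stable on its own.

We obtain them by feedback. A localized core with a zero eigenvalue emits a quadrupole field. A flow of amplitude $\eps$ at distance $R$ returns this field to the core as a nearly uniform velocity. The growth rates $z$ then satisfy, to leading order,
$$
D(z)+\eps R^{-3}H(Rz)=0,
$$
where $D$ depends on the core and $H$ ranges over an infinite dimensional space. The conservation laws of SQG imply that $D$ is a cubic polynomial up to $O(|z|^4\log\frac1{|z|})$. If that polynomial vanishes, an arbitrarily weak flow creates eigenvalues from the zeros of $H$. The construction has four steps:
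\begin{enumerate}
\item We find a radial profile with a zero eigenvalue (Theorem~\ref{thm:ring}).
\item We perturb it so that its kernel is one dimensional and interacts with the far field (Theorem~\ref{thm:adm}).
\item We arrange copies of it so that the cubic polynomial vanishes (Theorem~\ref{thm:flat}).
\item We add a distant weak flow, which creates an unstable eigenvalue, and restore the vanishing (Theorem~\ref{thm:step}). This step can be repeated indefinitely.
\end{enumerate}

Several ideas come from elsewhere. Infinitely many eigenvalues for Schr\"odinger operators with decaying complex potentials were found by Pavlov \cite{Pav}, and B\"ogli \cite{Bog} produced them by adding distant weak bumps one at a time. Unstable vortices of inviscid SQG were constructed in \cite{CFMS}; we give a short construction of the ones we need. Our passage from inviscid to viscous instability is in the spirit of \cite{ABC,MS}. Step (2) uses the mechanism of the anisotropic kinetic alpha effect \cite{FSS}.

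The forces in Theorem~\ref{thm:torus} concentrate as $N$ grows, so they are unbounded in $L^\infty$. We do not decide whether the dimension is polynomially bounded in terms of such a stronger norm. The constant $G_*$ is not explicit.

\section{The linearized operator}
Rescaling $\theta$ and $t$, we take $\kappa=1$. Until Section~\ref{sec:attr} we work on $\R^2$. Any $\Theta$ is a steady state for the force $\Lambda\Theta+\RR^\perp\Theta\cdot\nabla\Theta$. The linearized equation is $\de_tw+\LL_\Theta w=0$, where
$$
\LL_\Theta=\Lambda+V_\Theta,\qquad V_\Theta w=\RR^\perp\Theta\cdot\nabla w+\RR^\perp w\cdot\nabla\Theta .
$$
An \emph{unstable eigenvalue} is a number $z$ with $\re z>0$ such that $(z+\LL_\Theta)w=0$ for some nonzero $w\in H^1$.

We write $\la\cdot,\cdot\ra$ for the bilinear pairing, $T$ for the transpose, and $\la x\ra=(1+|x|^2)^{1/2}$. By \emph{Rouch\'e's theorem} we mean its operator version \cite{GS}: an isolated point of noninvertibility of an analytic Fredholm family persists under uniformly small analytic perturbations.

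Let $\PP$ be the space of real functions with $\hat\Theta\in C_c^\infty(\R^2\setminus\{0\})$. Its elements are called \emph{profiles}. Set $Y=\dot H^{1/2}\subset L^4$ and $Y'=\dot H^{-1/2}\supset L^{4/3}$. The fractional product rule gives
\begin{equation}\label{eq:V}
\|V_\Theta\|_{Y\to Y'}\le C\big(\|\hat\Theta\|_{L^1}+\|\nabla\Theta\|_{L^2}\big).
\end{equation}
The first term of $V_\Theta$ is antisymmetric and the second is compact. Hence $\LL_\Theta:Y\to Y'$ is Fredholm of index zero. The same holds for $z+\LL_\Theta:H^{1/2}\to H^{-1/2}$ when $\re z>0$, and this operator is invertible for large $\re z$. The symbol $|k|+i\RR^\perp\Theta\cdot k$ is elliptic, so $w\in Y$ and $\LL_\Theta w\in L^2$ imply $\nabla w\in L^2$. In particular, unstable eigenvalues are isolated and persist under perturbations that are small in the norm of \eqref{eq:V}.

A \emph{stabilizer} for $\Theta\in\PP$ is an operator $F=\sum_{i=1}^n\chi_i\la\cdot,\ell_i\ra$, with $\chi_i,\ell_i\in\PP$, such that
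$$
\GG=(\LL_\Theta+F)^{-1}:Y'\to Y
$$
exists. If $(\xi_j)$ and $(p_i)$ are bases of $\ker\LL_\Theta$ and $\ker\LL_\Theta^T$ in $Y$, we obtain one by requiring $\la p_i,\chi_j\ra=\la\xi_j,\ell_i\ra=\delta_{ij}$. For this \emph{minimal} stabilizer, $\GG\chi_j=\xi_j$ and $\GG^T\ell_i=p_i$.

\begin{lemma}\label{lem:an}
If $h\in\PP$ and $w=\GG h$ or $w=\GG^Th$, then $w$ and $\RR^\perp w$ are real analytic and tend to zero at infinity together with all their derivatives.
\end{lemma}

\begin{proof}
The translates of $\Theta,\chi_i,\ell_i,h$ by $y$ are entire functions of $y$. By \eqref{eq:V}, the map $y\mapsto w(\cdot+y)\in Y$ is analytic near $0$. Thus $\|\de^\alpha w\|_Y\le C^{|\alpha|+1}\alpha!$, which gives the claims.
\end{proof}

\subsection{The far field}
Integration by parts gives
\begin{equation}\label{eq:VT}
V_\Theta^Tp=\sum_j[\RR_j^\perp,\de_jp]\Theta .
\end{equation}
This vanishes for $p=1,x_1,x_2,|x|^2$, in the last case because $k^\perp/|k|$ is divergence free. Let $X$ be the space of functions $g$ with $\la x\ra^{12}g\in L^2$ that are orthogonal to these four polynomials. For $g\in X$ we have $\hat g\in C^{10}$ and
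$$
\hat g(k)=Q_g(k)+O(|k|^3),
$$
where $Q_g$ is a harmonic quadratic form.

Let $\DD=\{\re z\ge0,\ |z|\le2\}$. For $z\in\DD$, let $E_z[Q]$ have Fourier transform $Q(k)/(z+|k|)$. With a fixed smooth radial cutoff, split $(z+\Lambda)^{-1}g=w^\flat+w^\sharp$ into frequencies $|k|\le2$ and $|k|\ge1$.

\begin{lemma}\label{lem:ker}
Let $\|g\|_X=1$, $z\in\DD$ and $E=E_z[Q_g]$. For $0\le j\le4$,
\begin{gather}
\|\la x\ra^{12}\nabla\de_z^jw^\sharp\|_{L^2}+\|\la x\ra^{12}\RR^\perp\de_z^jw^\sharp\|_{L^2}\le C,\label{eq:hi}\\
|\nabla\de_z^jw^\flat|+\la x\ra^{-1}|\RR^\perp\de_z^jw^\flat|\le
\begin{cases}C\la x\ra^{j-4},&j\le3,\\ C\log(4/|z|),&j=4.\end{cases}\label{eq:lo}
\end{gather}
For $j=0,1$ and $x\ne0$,
\begin{gather}
|\nabla^n\de_z^jE|+|\nabla^n\RR^\perp\de_z^jE|\le C_n|x|^{j-3-n},\label{eq:E}\\
|\nabla\de_z^j(w^\flat-E)|+|x|^{-1}|\RR^\perp\de_z^j(w^\flat-E)|\le C|x|^{j-5}.\label{eq:wE}
\end{gather}
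\end{lemma}

\begin{proof}
The multipliers in \eqref{eq:hi} are bounded with all their derivatives, so they act on $\hat g\in H^{12}$.

For \eqref{eq:lo}, restrict smoothly to a dyadic annulus $|k|\sim\lambda\le2$ and integrate by parts ten times. Since $|z+|k||\ge(|z|+|k|)/2$, the resulting piece of $\nabla\de_z^jw^\flat$ is bounded by
$$
b_\lambda=C\lambda^5(|z|+\lambda)^{-1-j}\la\lambda x\ra^{-10}.
$$
The piece of $\RR^\perp\de_z^jw^\flat$ is bounded by $b_\lambda/\lambda$, which is at most $|x|b_\lambda$ if $\lambda|x|\ge1$. Suppose $\lambda|x|\le1$. Then $\hat g-Q_g$ contributes at most $b_\lambda$. The symbol coming from $Q_g$ is odd in $k$, so we may replace $e^{ik\cdot x}$ by $e^{ik\cdot x}-1$, and it contributes at most $|x|b_\lambda$. Summing over $\lambda$ proves \eqref{eq:lo}.

The same decomposition over all dyadic $\lambda>0$ proves \eqref{eq:E} and \eqref{eq:wE}. In the latter, the numerator of the symbol has derivatives $O(|k|^{3-|\alpha|})$ for $|\alpha|\le10$.
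\end{proof}

\subsection{The reduced matrix}
Each $\ell_i$ is the divergence of a Schwartz field. So $(V_\Theta+F)w$ involves only $\nabla w$ and $\RR^\perp w$, against rapidly decaying weights. By Lemma~\ref{lem:ker},
$$
\mathcal T(z)=(V_\Theta+F)(z+\Lambda)^{-1}:X\to X
$$
is $C^3$ on $\DD$ and analytic inside, with fourth derivative $O(\log(4/|z|))$. The operator $I+\mathcal T(0)$ has inverse $\Lambda\GG=I-(V_\Theta+F)\GG$. For small $z\in\DD$ we may therefore define
$$
\GG(z)=(z+\Lambda)^{-1}(I+\mathcal T(z))^{-1},\qquad M_{ij}(z)=\delta_{ij}-\la\GG(z)\chi_j,\ell_i\ra .
$$
There are real numbers $d_0,\dots,d_3$ such that
\begin{equation}\label{eq:taylor}
\det M(z)=d_0+d_1z+d_2z^2+d_3z^3+O\big(|z|^4\log(4/|z|)\big).
\end{equation}
Since $V_\Theta$ is linear in $\Theta$, these objects are analytic, and the bounds locally uniform, along finite dimensional affine families of profiles, complex parameters included.

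If $M(z)r=0$ with $r\ne0$, then $w=\sum r_j\GG(z)\chi_j$ satisfies $\la w,\ell_i\ra=r_i$. Hence $w\neq0$ and $(z+\LL_\Theta)w=0$. At $z=0$ this identifies $\ker M(0)$ with $\ker\LL_\Theta$.

Suppose these kernels are one dimensional. Then $\adj M(0)=rl^T$ for some nonzero vectors $r,l$. The kernels of $\LL_\Theta$ and $\LL_\Theta^T$ are spanned by $\xi=\sum r_j\GG\chi_j$ and $p=\sum l_i\GG^T\ell_i$, and the resolvent identity gives
\begin{equation}\label{eq:var}
d_1=\la p,\xi\ra,\qquad \de_s\big|_{s=0}\,d_0(\Theta+s\eta)=\la p,V_\eta\xi\ra .
\end{equation}
We define
$$
Q=Q_{\Lambda\xi},\qquad c=\la p,\nabla\Theta\ra\in\R^2 .
$$
The form $Q$ is the quadrupole emitted by the zero mode, and $c$ measures its response to a uniform velocity.

\begin{definition}
A profile $\Theta$ is \emph{admissible} if $\ker\LL_\Theta$ is one dimensional, $Q\ne0$, $c\ne0$, and $\la p,V_\eta\xi\ra\ne0$ for some $\eta\in\PP$. It is \emph{flat} if in addition, for some stabilizer and some $\eta_1,\dots,\eta_4\in\PP$, the map
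$$
\R^4\ni\delta\mapsto(d_0,d_1,d_2,d_3)\Big(\Theta+\sum_j\delta_j\eta_j\Big)
$$
vanishes at $\delta=0$ and has invertible differential there.
\end{definition}

\section{A rotating ring yields a zero mode}

\begin{theorem}\label{thm:ring}
There is a radial profile $\Theta$ with $\ker\LL_\Theta\ne\{0\}$.
\end{theorem}

In this section we consider functions $w(r)e^{im\varphi}$ with $m\ge2$. If $\Theta$ is radial and $\psi=\Lambda^{-1}\Theta$, then
$$
V_\Theta w=\frac{im}r\big(\psi'w-\Theta'\Lambda^{-1}w\big),\qquad
\Lambda^{-1}w=\int_0^\infty G_m(r,s)w(s)s\,ds,
$$
where $G_m(r,s)=\frac1{2\pi}\int_{-\pi}^\pi|r-se^{i\varphi}|^{-1}\cos m\varphi\,d\varphi$. Also $\psi'=\int G_1\Theta's\,ds$. We start with an inviscid instability.

\begin{lemma}\label{lem:inv}
For all large $m$ there are a radial $\Theta_0\in C_c^\infty$, a compactly supported nonzero $w\in L^2$, and $z_0\ne0$ with $|\arg z_0|<\pi/8$, such that $(z_0+V_{\Theta_0})w=0$.
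\end{lemma}

\begin{proof}
Fix an even $\vartheta\in C_c^\infty(\R)$, not identically zero, such that on $y>0$ its derivative $\mu$ is nonnegative and supported in $[1,2]$. Let $K(y)=\pi^{-1}K_0(k|y|)$, where $K_0$ is the modified Bessel function and $k>0$. Consider the operator
$$
\mathcal H\eta=U\eta-K*(\vartheta'\eta),\qquad U(y)=\frac1\pi\int_1^2\log\Big|\frac{y+y'}{y-y'}\Big|\,\mu(y')\,dy',
$$
on $L^2(|\vartheta'|dy)$. It exchanges even and odd functions. On even and odd functions, restricted to $[1,2]$, it acts respectively as $\mathcal H_-$ and $\mathcal H_+$, where
$$
\mathcal H_\pm\eta=U\eta-\int_1^2\big(K(y-y')\pm K(y+y')\big)\mu(y')\eta(y')\,dy' .
$$
Both are self-adjoint on $L^2(\mu\,dy)$.

Since $0<-K_0'(t)<1/t$, the kernel in $\mathcal H_-$ is positive and strictly smaller than the logarithmic kernel defining $U$. Schur's test shows that $\mathcal H_-$ is positive definite. Fix $k$ so small that $\mathcal H_+$ is negative on constants. Then $\mathcal H_-^{1/2}\mathcal H_+\mathcal H_-^{1/2}$ is a compact perturbation of a positive definite operator and has a negative direction. It thus has an eigenvalue $-\sigma^2$ with $\sigma>0$, and $i\sigma$ is an isolated eigenvalue of $\mathcal H$.

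Put $h=k/m$ and $\Theta_0(r)=\vartheta((r-1)/h)$. For $r=1+hy$ and $s=1+hy'$, the substitution $\varphi=ht$ gives, as $m\to\infty$,
$$
G_m(r,s)\to K(y-y'),\qquad G_1(r,s)+\tfrac1\pi\log h\to C_0-\tfrac1\pi\log|y-y'| .
$$
Both limits hold in $L^2(|y'|\le2)$, uniformly for $|y|\le2$. Additive constants do not contribute to $\psi'$, because $\int\vartheta'=0$. Hence, in the unknown $\eta=w/\Theta_0'$, the operator $(im)^{-1}V_{\Theta_0}$ converges in norm to $\mathcal H$. It has an eigenvalue $i\sigma+o(1)$, and $z_0=m(\sigma+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
We surround $\Theta_0$ by the large vortex $\Theta_R=-R\la x/R\ra^{-3}$, $R\ge1$. Since $\Lambda\la x\ra^{-1}=\la x\ra^{-3}$, its angular velocity is $\omega_R=\la x/R\ra^{-3}$, and $V_{\Theta_R}=imB_R$ with
$$
B_Rw=\omega_R\big(w-3R^{-1}\la x/R\ra^{-2}\Lambda^{-1}w\big).
$$
Let $\|\cdot\|_R$ be the norm of $L^2(\omega_Rdx)$. We have $r^{-1}\Lambda^{-1}w=\int G_m(1,t)w(rt)t\,dt$, so Minkowski's inequality gives
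$$
\|r^{-1}\Lambda^{-1}w\|_R\le\epsilon_m\|w\|_R,\qquad \epsilon_m=\int_0^\infty|G_m(1,t)|\max(1,t)^{3/2}dt .
$$
Now $|G_m|\le G_0$, and $|G_m(1,t)|\le Ct^{-3}$ for $t\ge2$ and $m\ge2$. Thus $\epsilon_m\to0$ by dominated convergence. Fix $m$ so large that Lemma~\ref{lem:inv} applies and
\begin{equation}\label{eq:sector}
\big|\la B_Rw,\bar w\ra-\|w\|_R^2\big|\le\tfrac12\|w\|_R^2 .
\end{equation}
Consider the Fredholm family
$$
P(a,z)=R^{-1}\Lambda+aV_{\Theta_0}+zB_R:Y\to Y',\qquad 0\le a\le1 .
$$

We claim that, for large $R$, $P(1,z)$ is singular at some $z$ near $z_0$. Write $V_{\Theta_0}=im\omega_0+S$, where $\omega_0=O(\la x\ra^{-3})$ is the angular velocity of $\Theta_0$. The operator $S$ is compact from $L^2(\omega_1dx)$ to $L^2$ of a fixed annulus, so it factors as $S=S_1S_2$ with both factors compact. For $z$ near $z_0$, \eqref{eq:sector} shows that $P_0(z)=P(1,z)-S$ satisfies
$$
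\re\la P_0w,\bar w\ra\ge R^{-1}\|w\|_Y^2+C^{-1}\|w\|_1^2 .
$$
Hence $P_0^{-1}$ is bounded from $L^2$ of the annulus to $L^2(\omega_1dx)$, uniformly in $R$. Testing against $C_c^\infty$ shows that it converges weakly to $(z+im\omega_0)^{-1}$ as $R\to\infty$. Therefore
$$
I+S_2P_0(z)^{-1}S_1\to I+S_2(z+im\omega_0)^{-1}S_1
$$
in norm, locally uniformly in $z$. The limit has an isolated singular point at $z_0$, so Rouch\'e's theorem proves the claim.

Fix such an $R$. For $\re z\ge0$, \eqref{eq:sector} gives
$$
|\la P(0,z)w,\bar w\ra|\ge C^{-1}\big(\|w\|_Y^2+|z|\|w\|_R^2\big),
$$
while $|\la V_{\Theta_0}w,\bar w\ra|\le C\|w\|_R^2$. So, on a large half disc $\{\re z\ge0,\ |z|\le Z\}$, the family is invertible when $a=0$, invertible when $|z|=Z$, and singular at an interior point when $a=1$. By \eqref{eq:V}, these three facts persist when $\Theta_0$ and $\Theta_R$ are replaced by nearby radial elements of $\PP$. We make this replacement.

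Let $a_*>0$ be the least $a$ for which there is a singular point in the closed half disc. By Rouch\'e's theorem that point is not interior, so it equals $im\tau$ with $\tau$ real. Then $R\,P(a_*,im\tau)=\LL_\Theta$ for $\Theta=R(a_*\Theta_0+\tau\Theta_R)$.
\end{proof}

\section{Short waves yield an admissible profile}

\begin{theorem}\label{thm:adm}
There is an admissible profile.
\end{theorem}

We first compute the effect of a weak wave packet. Fix $\Theta\in\PP$ and a stabilizer, and put $u=\RR^\perp\Theta$. Given $\chi,\ell\in\PP$, $a\in\R^2$ and a harmonic quadratic form $q$, set
\begin{gather*}
w=\GG(\chi-a\cdot\nabla\Theta),\qquad J(\Theta)=\la q,V_\Theta w\ra-\la w,\ell\ra,\\
v=a+\RR^\perp w,\qquad p=q+\GG^T(\ell-V_\Theta^Tq).
\end{gather*}
For a unit vector $e$, define the function
$$
W_e(p,v)=\frac{(u\cdot e)(v\cdot e)}{1+(u\cdot e)^2}\,\de_e\de_{e^\perp}p .
$$

\begin{lemma}\label{lem:wave}
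Let $\eta=\sum_nA_n\cos(Ke_n\cdot x)$ be a finite sum, with $A_n$ real, $\hat A_n\in C_c^\infty$, and the unit vectors $e_n$ pairwise nonparallel. Let $\eps=K^{-10}$. Then, as $K\to\infty$,
$$
J(\Theta+\eps\eta)=J(\Theta)+\frac{\eps^2}{2K}\Big(\sum_n\int A_n^2\,W_{e_n}(p,v)\,dx+o(1)\Big).
$$
\end{lemma}

\begin{proof}
Put $h=v\cdot\nabla\eta+\RR^\perp\eta\cdot\nabla w$. Since $\|V_\eta\|_{Y\to Y'}\le CK$, the resolvent identity gives
$$
J(\Theta+\eps\eta)-J(\Theta)=\eps\la p,h\ra-\eps^2\la V_\eta^Tp,\GG h\ra+O(\eps^3K^3).
$$
By Lemma~\ref{lem:an}, $\la p,h\ra$ decays faster than any power of $K$.

Consider one packet, and expand the multipliers by Taylor's formula at the frequencies $\pm Ke$. With $B=i(v\cdot e)A/(1+iu\cdot e)$ we find
$$
\big\|(\LL_\Theta+F)\re(Be^{iKe\cdot x})-h\big\|_{Y'}\le CK^{-1/2}.
$$
So $\GG h=\re(Be^{iKe\cdot x})+O(K^{-1/2})$ in $Y$. In \eqref{eq:VT} the leading terms cancel, and the next ones give
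$$
KV_\eta^Tp=-(\de_e\de_{e^\perp}p)\,\eta+O(K^{-3/2})\quad\text{in }Y'.
$$
The two main terms have norms $O(K^{1/2})$ and $O(K^{-1/2})$. Therefore
$$
-K\la V_\eta^Tp,\GG h\ra\to\frac12\int A\,(\re B)\,\de_e\de_{e^\perp}p\,dx,
$$
as claimed. Products of different packets oscillate and vanish in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Start from the radial profile of Theorem~\ref{thm:ring}, with a minimal stabilizer of size $n$. Then $M(0)=0$.

Let $\xi\in\ker\LL_\Theta$ and $p\in\ker\LL_\Theta^T$ be real and nonzero, and put $v=\RR^\perp\xi$. We claim that $W_e(p,v)(x)$ takes both signs. If $u\cdot v\equiv0$, the stream function of $v$ is constant along rays from the origin, so $v=0$. If the trace-free Hessian of $p$ vanishes identically, then $p$ is a polynomial, so $p=0$. By analyticity, both quantities are nonzero at some point $x$. At that point $e\mapsto\de_e\de_{e^\perp}p$ changes sign at two perpendicular directions. The factor $(u\cdot e)(v\cdot e)$ cannot vanish at both, since $u\cdot v\ne0$. This proves the claim.

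The matrices $\big(W_e(p_i,\RR^\perp\xi_j)(x)\big)_{ij}$ have rank at most one. By the claim, adding a suitable one to a singular matrix raises its rank by one. So some sum $W^0$ of them has rank $n-1$. Write $\adj W^0=rl^T$ and choose two more, $W^\pm$, with $\pm l^TW^\pm r>0$. Each choice is an open condition, so all the directions $e$ may be taken nonparallel. For small $\gamma>0$, the function
$$
t\mapsto\det\big(W^0+\gamma tW^++\gamma(1-t)W^-\big)
$$
has a simple zero in $(0,1)$. This persists when point evaluations are replaced by integrals against concentrated weights $A^2$.

Apply Lemma~\ref{lem:wave} with $(\chi,\ell,a,q)=(\chi_j,\ell_i,0,0)$, giving the last two packets the factors $\sqrt{\gamma t}$ and $\sqrt{\gamma(1-t)}$. The expansion is analytic in these factors, so it may be differentiated in $t$. For large $K$ we obtain a curve of profiles along which $d_0$ has a simple zero. At that zero the kernel is one dimensional, and $\la p,V_{\eta_0}\xi\ra\ne0$ for some $\eta_0\in\PP$, by \eqref{eq:var}.

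Call this profile $\Theta$, and take a minimal stabilizer $\chi\la\cdot,\ell\ra$. If $Q=0$, let $J$ correspond to $(\chi,0,0,q)$ with $q\ne0$. On the set $\{d_0=0\}$ we have $J=-\la q,\Lambda\xi\ra$, so it suffices to make $J$ nonzero there. Add one packet $\eps\eta$, and add $s\eta_0$ with $s=O(\eps^2/K)$ chosen to keep $d_0=0$. By Lemma~\ref{lem:wave}, applied to $J$ and to $d_0$, the new value of $J$ is
$$
\frac{\eps^2}{2K}\Big(\int A^2\,W_e\big(q-\GG^TV_\Theta^Tq-\tau p,\ \RR^\perp\xi\big)\,dx+o(1)\Big),\qquad\tau=\frac{\de_sJ}{\de_sd_0}.
$$
The Hessian of the first argument tends to that of $q$ at infinity. The fields $u$ and $\RR^\perp\xi$ are nonzero on a dense open set. Hence the integral is nonzero for suitable $A$ and $e$.

If $c=0$, argue in the same way with $(0,\ell,a,0)$ and $a\ne0$, for which $J=c\cdot a$. The arguments of $W_e$ are now $p$ and a vector field tending to $a$ at infinity, so the integral can again be made nonzero. For large $K$ these perturbations preserve the open conditions already obtained.
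\end{proof}

\section{Interacting copies yield a flat profile}

\begin{theorem}\label{thm:flat}
There is a flat profile.
\end{theorem}

Let $\Theta$ be admissible, with a minimal stabilizer and with $\eta$ normalized by $\la p,V_\eta\xi\ra=1$. Put $d=\la p,\xi\ra$. Choose distinct points $x_1,\dots,x_n$ and angles $\alpha_1,\dots,\alpha_n$. For large $\rho$, let $\Theta_i$ be the profile $\Theta+\rho^{-3}\delta_i\eta$, rotated by $\alpha_i$ and translated to $\rho x_i$. Transport the stabilizer in the same way to get $F_i=\chi_i\la\cdot,\ell_i\ra$. Let $Q_i,c_i$ be $Q,c$ rotated by $\alpha_i$.

Away from the origin, the stream functions $\Phi[Q]$ of $E_0[Q]$ and $\Phi'[Q]$ of $\de_zE_z[Q]|_{z=0}$ are nonzero constant multiples of $Q(x)/|x|^4$ and $Q(x)/|x|^3$. Define matrices with zero diagonal by
$$
A_{ij}=c_i\cdot\nabla^\perp\Phi[Q_j](x_i-x_j),\qquad A'_{ij}=c_i\cdot\nabla^\perp\Phi'[Q_j](x_i-x_j).
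$$

\begin{lemma}\label{lem:int}
For large $\rho$, $\sum F_i$ is a stabilizer for $\sum\Theta_i$. Uniformly for bounded complex $\delta$,
$$
M(0)=\rho^{-3}(\diag\delta+A)+O(\rho^{-4}),\qquad \de_zM(0)=dI+\rho^{-2}A'+O(\rho^{-3}),
$$
and $\de_z^2M(0)$, $\de_z^3M(0)$ are bounded. Moreover $Q_{\Lambda\GG\chi_j}\to Q_j$ and $\la\GG^T\ell_i,\nabla\sum_k\Theta_k\ra\to c_i$.
\end{lemma}

\begin{proof}
Let $X_i$ be $X$ translated to $\rho x_i$. The stabilized equation with right side $\sum h_i$, $h_i\in X_i$, is equivalent to $w=(z+\Lambda)^{-1}\sum g_j$ with
$$
g_i+\sum_j(V_{\Theta_i}+F_i)(z+\Lambda)^{-1}g_j=h_i,\qquad g_i\in X_i .
$$
The diagonal blocks are uniformly invertible. By Lemma~\ref{lem:ker}, the $m$-th $z$-derivative of an off-diagonal block is $O(\rho^{m-3})$ for $m\le3$. For $m\le1$ and $z=0$ it equals
$$
g\mapsto\RR^\perp\de_z^mE_z[Q_g]\big(\rho(x_i-x_j)\big)\cdot\nabla\Theta_i
$$
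up to $O(\rho^{m-4})$. The off-diagonal pairings $\de_z^m\la(z+\Lambda)^{-1}g_j,\ell_i\ra$ are also $O(\rho^{m-4})$.

So the system is solvable by a Neumann series. Its zeroth term and \eqref{eq:var} give the diagonal entries, and its first term gives $A$ and $A'$. The last two assertions follow because the system decouples in the limit; for the second, take $h_i=a\cdot\nabla\Theta_i$.
\end{proof}

\begin{lemma}\label{lem:mat}
For every $n$ there are points, angles and $\delta^0\in\R^n$ with the following properties. The polynomial $\Delta(\zeta,\delta)=\det(\zeta+\diag\delta+A)$ equals $\zeta^n$ at $\delta^0$, and its $n$ lower coefficients have invertible differential there. Moreover, if $\adj(\diag\delta^0+A)=rl^T$, then $Q_*=\sum r_jQ_j\ne0$ and $c_*=\sum l_ic_i\ne0$.
\end{lemma}

\begin{proof}
Note that the invertibility forces $\diag\delta^0+A$ to have rank $n-1$. The case $n=1$ is trivial.

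Given a configuration of $n$ points, add the point $te$, with $|e|=1$ and $t$ large. Give it an angle $\alpha$ and a diagonal entry $\lambda$. The new polynomial is
$$
(\zeta+\lambda)\Delta(\zeta,\delta)-t^{-6}\Pi_t(\zeta,\delta),
$$
where the polynomials $\Pi_t$ converge as $t\to\infty$, and
$$
\Pi_\infty(0,\delta^0)=\big(c_{n+1}\cdot\nabla^\perp\Phi[Q_*](e)\big)\big(c_*\cdot\nabla^\perp\Phi[Q_{n+1}](-e)\big).
$$
In complex notation $\Phi[Q](x)=\re(b/x^2)$ with $b\ne0$. So both factors are nonzero for all but finitely many $\alpha$. Replacing $\alpha$ by $\alpha+\pi$ reverses the sign of the product. Choose $\alpha$ so that $(-1)^n\Pi_\infty(0,\delta^0)>0$, and so that the pairs $(Q_*,Q_{n+1})$ and $(c_*,c_{n+1})$ are linearly independent.

Put $\lambda=\mu t^{-6/(n+1)}$ with $\mu>0$. The new polynomial equals $\zeta^{n+1}$ exactly when
$$
\Delta(\zeta,\delta)\equiv\frac{t^{-6}\Pi_t(\zeta,\delta)}{\zeta+\lambda}\pmod{\zeta^{n+1}}.
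$$
As $t\to\infty$, these $n+1$ equations converge in $C^1$ to
$$
\Delta(\zeta,\delta)=\zeta^n,\qquad(-1)^n\Pi_\infty(0,\delta)\,\mu^{-n-1}=1 .
$$
The limit system has a nondegenerate solution with $\delta=\delta^0$, and it persists for large $t$.

Finally, any limit of unit kernel vectors of the new matrices has the form $(ar,b)$ with $(a,b)\ne0$. By independence, $aQ_*+bQ_{n+1}\ne0$. The same argument applies to the transposed matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We first arrange that $d\ne0$. If $d=0$, take two copies with $x_1-x_2=(1,0)$. Write $Q_2$ as a multiple of $r^2\cos(2\varphi-\beta)$. At $(1,0)$, the gradients of $\Phi[Q_2]$ and $\Phi'[Q_2]$ are parallel to $(-\cos\beta,\sin\beta)$ and $(-\cos\beta,2\sin\beta)$. These are independent unless $\sin2\beta=0$.

Thus $A_{12}$ vanishes on lines $\alpha_1+2\alpha_2=\text{const}$, and $A_{21}$ on lines $2\alpha_1+\alpha_2=\text{const}$. At a generic point of a line of the first kind,
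$$
A_{12}=0,\qquad A'_{12}A_{21}\ne0,
$$
and the pairs $(Q_1,Q_2)$ and $(c_1,c_2)$ are independent. Take $\delta_2=1$. By Lemma~\ref{lem:int}, $\rho^6d_0\to\delta_1$, so $d_0$ has a simple zero near $\delta_1=0$. There $\rho^5d_1\to-A'_{12}A_{21}\ne0$. The sum of the two copies is therefore admissible, and it has $d\ne0$ by \eqref{eq:var}.

Now take four copies of an admissible profile with $d\ne0$, arranged as in Lemma~\ref{lem:mat}. By Lemma~\ref{lem:int}, for $0\le j\le3$ the quantity $\rho^{12-3j}d^{-j}d_j$ converges to the coefficient of $\zeta^j$ in $\Delta(\zeta,\delta)$. The convergence is uniform for complex $\delta$ near $\delta^0$, hence holds in $C^1$. For large $\rho$, the map $(d_0,\dots,d_3)$ thus has a nondegenerate real zero near $\delta^0$. At that zero $M(0)$ has rank three, and after normalization $Q$ and $c$ tend to $Q_*$ and $c_*$. The sum is flat.
\end{proof}

\section{A distant weak flow yields a new eigenvalue}

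\begin{theorem}\label{thm:step}
Let $\Theta$ be flat. For all large $R$ there is a flat profile $\Theta^R$ with an unstable eigenvalue $(1+o(1))/R$, such that $\Theta^R\to\Theta$ in $\dot H^\sigma$ for every $\sigma\ge1/2$.
\end{theorem}

\subsection{The feedback function}
Let $\PP_0$ consist of those $\beta\in\PP$ for which $\beta$ and $\Lambda^{-1}\beta$ are $O(|x|^9)$ at the origin. For $\beta\in\PP_0$ and $\re s\ge0$, put
$$
h_s[Q]=V_\beta E_s[Q],\qquad U_s[Q]=\big(\RR^\perp(s+\Lambda)^{-1}h_s[Q]\big)(0),\qquad H_\beta(s)=c\cdot U_s[Q].
$$
By \eqref{eq:E}, $h_s$ is bounded in $H^2\cap L^1$ uniformly in $s$. So $H_\beta$ is analytic for $\re s>0$, continuous at $0$, real on the real axis, and $O((1+|s|)^{-1})$.

\begin{lemma}\label{lem:H}
If $Q\ne0$ and $c\ne0$, the space $\{H_\beta:\beta\in\PP_0\}$ is infinite dimensional.
\end{lemma}

\begin{proof}
For $\beta_t=\beta(\cdot/t)$ we have $H_{\beta_t}(s)=t^{-3}H_\beta(ts)$, so the space is dilation invariant. If it were finite dimensional, each $\tau\mapsto H_\beta(e^\tau)$ would be an exponential polynomial that is bounded on $\R$ and tends to zero at $+\infty$. It would then vanish. It therefore suffices to find $\beta$ with $H_\beta(0)\ne0$.

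Write $\{a,b\}=\nabla^\perp a\cdot\nabla b$ and $P=c\cdot x^\perp/|x|^2$. Integrating by parts, $H_\beta(0)$ is a nonzero multiple of
\begin{equation}\label{eq:H0}
\int\beta\,\{P,\Phi[Q]\}\,dx+\int\Lambda^{-1}\beta\,\{E_0[Q],P\}\,dx .
\end{equation}
In complex notation $P=\re(a/x)$ and $\Phi[Q]=\re(b/x^2)$ with $ab\ne0$. Hence $\{P,\Phi[Q]\}=\lambda(x)/|x|^6$ for a nonzero linear form $\lambda$. The kernel $\{E_0[Q],P\}$ is odd and homogeneous of degree $-6$.

Extend \eqref{eq:H0} to all of $\PP$ by taking Hadamard finite parts. If it vanished on $\PP_0$, it would be a linear combination of Taylor coefficients of $\beta$ and $\Lambda^{-1}\beta$ at the origin. Its value at $\beta_t$ would then be a finite sum of powers of $t$. However, the first integral contains the term
$$
t^{-3}\log t\int_{|x|=1}\lambda\,\beta^{(3)},
$$
where $\beta^{(3)}$ is the cubic Taylor term of $\beta$. The second integral contains no logarithm, since the quartic Taylor term of $\Lambda^{-1}\beta$ is even. We can choose $\beta\in\PP$ with $\beta^{(3)}=|x|^2\lambda$, which is a contradiction.
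\end{proof}

\subsection{The perturbed determinant}
\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $F$ and $\Theta_\delta=\Theta+\sum\delta_j\eta_j$ be as in the definition of flatness. For $\beta\in\PP_0$ consider
$$
\Theta_\delta+\eps\beta_R,\qquad\beta_R=\beta(\cdot/R),\qquad\eps=R^{-2/3}.
$$
We have $\|\eps\beta_R\|_{\dot H^\sigma}=CR^{1/3-\sigma}$, and $F$ remains a stabilizer by \eqref{eq:V}. All estimates below are uniform for small complex $\delta$. The symbols $\mathcal T$, $\GG$, $M$ and $d_j$ refer to $\Theta_\delta$.

Let $z=s/R$ with $s\in\DD$. We solve the stabilized equation with right side $\chi_j$ in the form
$$
w=(z+\Lambda)^{-1}g+R^{-3}\big[(s+\Lambda)^{-1}h\big](\cdot/R),\qquad g,h\in X .
$$
The equation holds if
\begin{equation}\label{eq:block}
g+\mathcal T(z)g+R^{-3}\mathcal Bh=\chi_j,\qquad h+\eps V_\beta(s+\Lambda)^{-1}h+\eps\,\mathcal Cg=0,
\end{equation}
where
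$$
\mathcal Bh=(V_{\Theta_\delta}+F)\Big(\big[(s+\Lambda)^{-1}h\big](\cdot/R)\Big),\qquad
\mathcal Cg=R^4\big[V_{\beta_R}(z+\Lambda)^{-1}g\big](R\,\cdot).
$$

\emph{Bounds for the couplings.} As functions of $s$ with values in the operators on $X$,
\begin{equation}\label{eq:BC}
\|\mathcal B\|_{C^{3,1/2}(\DD)}+\|\mathcal C\|_{C^{3,1/2}(\DD)}\le C\log R .
\end{equation}
For $\mathcal C$, recall that $\nabla\beta$ and $\RR^\perp\beta$ decay rapidly and are $O(|x|^8)$ at the origin. Then \eqref{eq:hi} and \eqref{eq:lo} bound $\de_s^j\mathcal C$ by $C$ for $j\le3$, and by $C\log(4R/|s|)$ for $j=4$. For $\mathcal B$, the low frequencies are handled by \eqref{eq:lo}. For the high frequencies we use the scale invariance of $\|\nabla\cdot\|_{L^2}$ and the inequality
$$
\|\la x\ra^{-2}v(\cdot/R)\|_{L^2}\le C\sqrt{\log R}\,\|v\|_{H^1},
$$
which follows by splitting $v$ at frequency $R$.

Next, \eqref{eq:hi} and \eqref{eq:wE} give $\mathcal Cg=h_s[Q_g]+O(R^{-1})\|g\|_X$ in $X$. The function $(s+\Lambda)^{-1}h_s$ and its velocity are bounded in $C^1$. Hence $\mathcal Bh_s[Q]=U_s[Q]\cdot\nabla\Theta_\delta+O(R^{-1})$. It follows that
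$$
\mathcal K_R=\mathcal B\big(I+\eps V_\beta(s+\Lambda)^{-1}\big)^{-1}\mathcal C
$$
lies within $O(R^{-1/2})$ of the operator $g\mapsto U_s[Q_g]\cdot\nabla\Theta_\delta$, uniformly on $\DD$.

By \eqref{eq:BC}, $\mathcal K_R$ is $O(\log^2R)$ in $C^{3,1/2}$. Interpolation bounds $\|\mathcal K_R-\mathcal K_{R'}\|_{C^3}$ by a negative power of $R$ for $R\le R'\le2R$. So the convergence holds in $C^3(\DD)$, and in particular $H_\beta\in C^3(\DD)$. The same argument applies, with limit zero, when $V_{\Theta_\delta}+F$ in the definition of $\mathcal B$ is replaced by the pairing with $\ell_i$.

\emph{The reduced matrix.} Eliminating $h$ from \eqref{eq:block} replaces $\mathcal T(z)$ by $\mathcal T(z)-\eps R^{-3}\mathcal K_R$. So the system is solvable for all $s\in\DD$. The matrix $M^R(s,\delta)$ with entries $\delta_{ij}-\la w,\ell_i\ra$ extends the reduced matrix of $\Theta_\delta+\eps\beta_R$. As before, its singular points with $\re s>0$ give unstable eigenvalues $s/R$. We have shown that
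$$
\eps^{-1}R^3\big(M^R(s,\delta)-M(s/R)\big)_{ij}\to-\la\GG^T\ell_i,\nabla\Theta_\delta\ra\cdot U_s[Q_{\Lambda\GG\chi_j}]
$$
in $C^3(\DD)$. Consequently
\begin{equation}\label{eq:det}
\det M^R(s,\delta)=\det M(s/R)+\eps R^{-3}\Gamma^R(s,\delta),
\end{equation}
where $\Gamma^R\to\Gamma$ in $C^3(\DD)$. At $\delta=0$ we have $\adj M(0)=rl^T$, so $\Gamma(s,0)=-H_\beta(s)$.

\emph{Choice of $\beta$ and $\delta$.} By Lemma~\ref{lem:H}, we can fix $\beta$ such that $H_\beta\not\equiv0$, $H_\beta(1)=0$, and the cubic Taylor polynomial of $H_\beta$ at $0$ vanishes.

Let $\Gamma_j^R(\delta)$ be the Taylor coefficients of $\Gamma^R$ at $s=0$. The coefficients \eqref{eq:taylor} of the perturbed profile are
$$
d_j(\delta)+\eps R^{j-3}\Gamma_j^R(\delta),\qquad0\le j\le3 .
$$
They are analytic in $\delta$ and lie within $O(\eps)$ of $d_j(\delta)$. So they have a nondegenerate common real zero $\delta^R\to0$. Set $\Theta^R=\Theta_{\delta^R}+\eps\beta_R$.

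By the choice of $\beta$, $\Gamma_j^R(\delta^R)\to0$. Thus $d_j(\delta^R)R^{-j}=o(\eps R^{-3})$. Since also $R^{-4}\log R=o(\eps R^{-3})$, formulas \eqref{eq:taylor} and \eqref{eq:det} give
$$
\eps^{-1}R^3\det M^R(s,\delta^R)\to-H_\beta(s)\quad\text{uniformly on }\DD .
$$
Hurwitz's theorem provides a zero $s=1+o(1)$, which is the required eigenvalue.

It remains to check that $\Theta^R$ is admissible. Its kernel is nontrivial because its coefficient $d_0$ vanishes. The kernel is one dimensional because $\LL_{\Theta^R}\to\LL_\Theta$ in norm. The quadrupole of $\Lambda w$ at $s=0$ is $Q_g+Q_h$, and $h\to0$ in $X$, so the new $Q$ tends to the old one. The same is true of $c$, because the adjoint zero mode converges in $Y$ and $\nabla\Theta^R\to\nabla\Theta$ in $Y'$. The remaining condition follows from \eqref{eq:var} and the nondegeneracy of $\delta^R$. Hence $\Theta^R$ is flat.
\end{proof}

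\section{The global attractor}\label{sec:attr}
Starting from Theorem~\ref{thm:flat}, apply Theorem~\ref{thm:step} repeatedly. At stage $n$, take $R$ so large that the new eigenvalue is smaller in modulus than the previous ones, and that these persist in fixed disjoint discs. This gives flat profiles $\Theta_n$ with at least $n$ distinct unstable eigenvalues.

Taking each $R$ larger still, we ensure that $\Theta_n$ converges in every $\dot H^\sigma$, $\sigma\ge1/2$, and so fast that the limit $\Theta$ has an eigenvalue in each disc. The forces $f_n=\Lambda\Theta_n+\RR^\perp\Theta_n\cdot\nabla\Theta_n$ then converge in $\dot H^{-1/2}$ and in every $H^k$. In particular,
\begin{equation}\label{eq:G}
G_*:=1+\sup_n\big(\|f_n\|_{L^2}+\|\nabla\Theta_n\|_{L^2}+\|\RR^\perp\Theta_n\|_{L^\infty}\big)<\infty .
\end{equation}

\subsection{Unstable manifolds}
We use the following form of the unstable manifold theorem \cite[Section 5]{HPS}. Let a $C^1$ map of a Hilbert space have a fixed point. Suppose that the spectrum of its derivative there avoids a circle $|\lambda|=a>1$, and that the spectral subspace for $|\lambda|>a$ has dimension $n$. Then there is an $n$-dimensional Lipschitz manifold of points having backward orbits that converge to the fixed point.

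\begin{lemma}\label{lem:man}
Let $\bar\theta$ be a smooth steady state on $\TT$, or the above limit $\Theta$ on $\R^2$. If it has $N$ distinct unstable eigenvalues, then the trajectories converging to $\bar\theta$ in $\bar\theta+H^2$ as $t\to-\infty$ cover a Lipschitz manifold of dimension at least $N$.
\end{lemma}

\begin{proof}
A perturbation solves $\de_tw+\LL_{\bar\theta}w=-\RR^\perp w\cdot\nabla w$. A commutator estimate gives
$$
(\LL_{\bar\theta}w,w)_{H^2}\ge\tfrac12\|w\|_{H^{5/2}}^2-C\|w\|_{H^2}^2 .
$$
So the linear problem, with datum in $H^2$ and source in $L^2(0,1;H^{3/2})$, is well posed in
$$
L^2(0,1;H^{5/2})\cap H^1(0,1;H^{3/2})\subset C([0,1];H^2).
$$
The nonlinearity is a bounded quadratic map from this space to $L^2(0,1;H^{3/2})$. By the implicit function theorem, the time-one map is smooth near $0$ in $H^2$, with derivative $e^{-\LL_{\bar\theta}}$.

On $L^2$, the operator $\Lambda+\RR^\perp\bar\theta\cdot\nabla$ generates an analytic contraction semigroup. The term $w\mapsto\RR^\perp w\cdot\nabla\bar\theta$ is bounded on $L^2$ and compact from $H^{1/2}$ to $L^2$. By Duhamel's formula, $e^{-\LL_{\bar\theta}}$ is a compact perturbation of a contraction. It maps $L^2$ into $H^2$, so its nonzero spectrum is the same on both spaces. Outside the unit disc this spectrum is discrete, with total multiplicity at least $N$. The theorem above applies with a suitable $a$ close to $1$.
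\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $f=\lim f_n$, and apply Lemma~\ref{lem:man} to $\Theta$ for every $N$.
\end{proof}

\subsection{Passage to the torus}
For $\Theta\in\PP$, the periodization $\Theta^{(L)}=\sum_{j\in\mathbb Z^2}\Theta(\cdot+Lj)$ is a trigonometric polynomial of zero mean on $\R^2/L\mathbb Z^2$. Periodization commutes with $\Lambda$ and $\RR^\perp$.

\begin{lemma}\label{lem:per}
Let $z_0$ be an unstable eigenvalue of $\Theta\in\PP$. For large $L$, the periodic operator $\LL^{(L)}=\LL_{\Theta^{(L)}}$ has an unstable eigenvalue $z_0+o(1)$.
\end{lemma}

\begin{proof}
Take a small circle around $z_0$ that contains no eigenvalue of $\Theta$. We claim that $(z+\LL^{(L)})^{-1}$ is bounded on $L^2$, uniformly for $z$ on the circle and large $L$.

Otherwise there are $L\to\infty$, points $z_L\to z$ of the circle, and unit vectors $w_L$ with $(z_L+\LL^{(L)})w_L\to0$ in $L^2$. Then
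$$
\re z_L+\|\Lambda^{1/2}w_L\|_{L^2}^2\le\int|\nabla\Theta^{(L)}|\,|\RR^\perp w_L|\,|w_L|\,dx+o(1).
$$
So $w_L$ is bounded in $H^{1/2}$ and keeps a fixed part of its mass in a fixed ball. A subsequence converges in $L^2_{loc}$ to a nonzero $w\in H^{1/2}(\R^2)$. Testing against periodizations of elements of $\PP$ shows that $\RR^\perp w_L\rightharpoonup\RR^\perp w$ and $(z+\LL_\Theta)w=0$. This contradiction proves the claim.

If there were no eigenvalue inside the circle along a sequence $L\to\infty$, the maximum principle would bound $(z_0+\LL^{(L)})^{-1}$ uniformly. This is impossible. Indeed, approximating the eigenfunction in $H^1$ by complex combinations of elements of $\PP$ and periodizing gives approximate null vectors of $z_0+\LL^{(L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
For large $L$, put
$$
\bar\theta(x)=\kappa\,\Theta_N^{(L)}(Lx),\qquad f=\kappa\Lambda\bar\theta+\RR^\perp\bar\theta\cdot\nabla\bar\theta .
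$$
Both are trigonometric polynomials of zero mean on $\TT$. The norms in \eqref{eq:G} are scale invariant, and those of the periodizations converge to those on $\R^2$. So the bounds in (1) and (2) hold for large $L$. Lemma~\ref{lem:per} gives $N$ distinct unstable eigenvalues.

Every point of the manifold in Lemma~\ref{lem:man} has a backward orbit that is bounded in $H^1$. By \cite[Theorem 1.1]{CCZV}, the compact set $\AA$ attracts bounded subsets of $H^1$ uniformly. Such a point is therefore at distance zero from $\AA$ and belongs to it. This proves (3).
\end{proof}

\end{document}
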